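\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bbm,mathrsfs,url}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PR}{\mathcal{P}(\R)}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\s}{\sigma}
\newcommand{\st}{\leq_{st}}
\newcommand{\up}{{\uparrow}}
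\newcommand{\down}{{\downarrow}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\crps}{\mathrm{CRPS}}
\newcommand{\MCB}{\mathrm{MCB}}
\newcommand{\DSC}{\mathrm{DSC}}
\newcommand{\UNC}{\mathrm{UNC}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The limit of isotonic distributional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what isotonic distributional regression (IDR) converges to. For every measurable preorder on the covariate space and every distribution of an i.i.d.\ sample, each fitted distribution converges almost surely. No topology, moment condition or isotonicity of the true conditional law is needed. The limit is an isotonic conditional law (ICL), but given a $\s$-lattice that can be larger than the one generated by the covariate and can carry information about the response. The proof shows that IDR is a reverse martingale along $\s$-lattices. IDR is consistent for the usual ICL, for all responses, out of sample and for all stationary ergodic data, if and only if the covariate distribution has no essential antichain, that is, no set of positive probability in which independent covariates are almost surely incomparable. We also prove an ergodic theorem and a central limit theorem for the in-sample score, both for arbitrary measurable preorders. As a consequence, we find the limit of the isotonicity-based decomposition of the continuous ranked probability score, and we give a modification that is consistent for all forecast distributions.
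\end{abstract}

\section{Introduction}

Let $Y$ be a real-valued response and let $\xi$ be a covariate in a space $\XX$ with an order $\preceq$. Given observations $(\xi_1,Y_1),\dots,(\xi_n,Y_n)$, \emph{isotonic distributional regression} (IDR; \citealp{IDR}) fits distributions $\hat F_{n,1},\dots,\hat F_{n,n}$ by minimizing the mean continuous ranked probability score (CRPS). The only constraint is that larger covariates receive stochastically larger distributions. \citet{ICL} constructed the population counterpart, the \emph{isotonic conditional law (ICL) of $Y$ given $\xi$}, and showed that IDR is the ICL under the empirical measure. This identity does not tell us whether IDR approaches the ICL as the sample grows. Yet the use of IDR for assessing the calibration of forecasts depends on such convergence, see \citet{Decomp} and \citet[Appendix B]{Allen}. In this article, we settle the question for every measurable order.

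Consistency of isotonic regression is a classical subject, see \citet{HPW}, \citet{RW} and \citet{Wright}, and \citet{Han} and \citet{Deng} for multivariate rates. For IDR, \citet{ElBarmi} and \citet{MD} treat totally ordered covariates. The most general result for IDR that we know is due to \citet{IDR}. They prove uniform consistency in the interior of $[0,1]^p$, provided that the conditional law is isotonic and continuous, that every rectangle receives a positive share of the data, and that antichains in the sample have at most $n^\gamma$ elements for some $\gamma<1$. These are sufficient conditions. They leave out two situations that ICL was designed for: a conditional law that is not isotonic, and a covariate that is itself a distribution.

Our first main result, Theorem \ref{thm:slln}, needs no conditions. For i.i.d.\ data, each $\hat F_{n,i}$ converges almost surely to an ICL given an explicit $\s$-lattice, which we call the \emph{essential $\s$-lattice}. The same holds for least squares isotonic regression with integrable responses. The theorem includes the cases where uniform laws of large numbers fail, and it describes exactly how much overfitting persists in the limit. The proof rests on the observation that $\hat F_{n,1}$ is itself an ICL under the true distribution, given a $\s$-lattice that decreases with $n$. We identify the intersection of these lattices by a zero-one law. In Section \ref{sec:ergodic}, we prove a corresponding theorem for averages along stationary ergodic sequences.

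The second main result, Theorem \ref{thm:char}, characterizes consistency. There is a single obstruction, namely a set of positive probability in which two independent covariates are almost surely incomparable. Without such a set, IDR and all its interpolations converge to the ICL of $Y$ given $\xi$, for every response and every stationary ergodic sampling scheme. With such a set, IDR is inconsistent even for independent coin tosses.

In Section \ref{sec:clt}, we show that the in-sample CRPS is asymptotically normal around its expectation, for every measurable order, whenever $Y$ has a finite second moment. This parallels the theorem of \citet{BL} for transportation costs, whose Efron--Stein strategy we follow. Section \ref{sec:decomp} applies the results to the score decomposition of \citet{Decomp}. We find its limit, characterize when it wrongly reports miscalibration for an auto-calibrated forecast, and show that rounding the covariates restores consistency for all distributions. Inference for decompositions in the case of point forecasts has been developed by \citet{DP}.

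The proof of Theorem \ref{thm:slln} is assembled in Section \ref{sec:martingale}. All other proofs are deferred to the appendices.

\section{Almost sure convergence of IDR}\label{sec:slln}

\subsection{Isotonic conditional laws and IDR}

Throughout, $(\XX,\B)$ is a measurable space and $\preceq$ is a reflexive and transitive relation whose graph lies in $\B\otimes\B$. Every closed partial order on a separable metric space qualifies. The sets $\up x=\{x'\mid x\preceq x'\}$ and $\down x=\{x'\mid x'\preceq x\}$ are then measurable. A set $U$ is an \emph{upper set} if $x\in U$ implies $\up x\subseteq U$. A set $D$ is \emph{order-convex} if $x,x''\in D$ and $x\preceq x'\preceq x''$ imply $x'\in D$. We identify distributions on $\R$ with their cdfs, write $\bar F=1-F$, and equip the space $\PR$ of all distributions with the stochastic order $\st$ and the L\'evy metric $d$.

A \emph{$\s$-lattice} $\A$ is a family of events that contains the empty and the certain event and is closed under countable unions and intersections. A random variable $X$ is \emph{$\A$-measurable} if $\{X>c\}\in\A$ for all $c\in\R$. For integrable $W$, there is an almost surely unique integrable and $\A$-measurable $X=\E(W\mid\A)$ with
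\begin{equation}\label{eq:ce}
\E[(W-X)\one_A]\le 0\quad\text{for }A\in\A,\qquad \E[(W-X)\one_B]=0\quad\text{for }B\in\s(X),
\end{equation}
see \citet{Brunk63}. If $W\in L_2$, then $X$ is the projection of $W$ onto the cone of $\A$-measurable elements of $L_2$ \citep{Brunk65}. Lattices that agree up to null sets give the same conditional expectations.

The ICL $P_{Y\mid\A}$ is the almost surely unique random distribution whose survival function at each $z\in\R$ is a version of $\E(\one_{\{Y>z\}}\mid\A)$ \citep[Theorem 2.1]{ICL}. Let $\LL(\xi)$ consist of the events $\{\xi\in U\}$, where $U$ is a measurable upper set. The \emph{ICL of $Y$ given $\xi$} is $P_{Y\mid\LL(\xi)}$. It is a function of $\xi$, and we write it as $K_\xi$ with a Markov kernel $x\mapsto K_x$.

Given $\xi_1,\dots,\xi_n$, we order the indices by their covariates. A vector $u\in\R^n$ is \emph{isotonic} if $\xi_i\preceq\xi_j$ implies $u_i\le u_j$. The \emph{isotonic regression} $\hat w$ of $w\in\R^n$ is its Euclidean projection onto the isotonic vectors. For every upper set $U$ of indices, every $h:\R\to\R$ and every isotonic $u$, it satisfies
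\begin{gather}
\sum_{i\in U}(w_i-\hat w_i)\le0,\qquad \sum_{i=1}^n(w_i-\hat w_i)h(\hat w_i)=0,\label{eq:fin}\\
\|\hat w-u\|^2\le\|w-u\|^2-\|w-\hat w\|^2,\label{eq:proj}
\end{gather}
and its components lie between $\min_i w_i$ and $\max_i w_i$ \citep[Chapter 1]{RWD}.

At each threshold $z$, the IDR survival probabilities $(1-\hat F_{n,i}(z))_{i\le n}$ are the isotonic regression of $(\one_{\{Y_i>z\}})_{i\le n}$. We denote the residual sum of squares by $R_n(z)$. With $\crps(F,y)=\int(F(z)-\one_{\{y\le z\}})^2\diff z$, the total in-sample score is
\[
R_n=\sum_{i=1}^n\crps(\hat F_{n,i},Y_i)=\int R_n(z)\diff z .
\]

\subsection{The essential $\s$-lattice}

Let $Z=(\xi,Y)$, let $Z'=(\xi',Y')$ be an independent copy, and let $\mu$ be the law of $\xi$. A sample reveals the order only between independent draws. This suggests the following definition.

\begin{defn}
A measurable set $C\subseteq\XX\times\R$ is an \emph{essential upper set} if
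\[
\prob(Z\in C,\ Z'\notin C,\ \xi\preceq\xi')=0 .
\]
The \emph{essential $\s$-lattice} $\LL^*(Z)$ consists of the events $\{Z\in C\}$ for such sets $C$.
\end{defn}

This is a $\s$-lattice that contains $\LL(\xi)$. Unlike $\LL(\xi)$, it may contain events that depend on $Y$. The ICL $G=P_{Y\mid\LL^*(Z)}$ is a function of $Z$, and $G_i$ denotes the same function evaluated at $Z_i=(\xi_i,Y_i)$.

\begin{thm}[Strong law for IDR]\label{thm:slln}
Let $Z_1,Z_2,\dots$ be independent copies of $Z$.
\begin{enumerate}
\item Let $W_i=w(Z_i)$ be integrable, and let $(\hat W_{n,i})_{i\le n}$ be the isotonic regression of $(W_i)_{i\le n}$. Then, for every $i$,
\[
\hat W_{n,i}\to\E(W_i\mid\LL^*(Z_i))\quad\text{almost surely as }n\to\infty .
\]
\item For every $i$ and $z$, we have $\hat F_{n,i}(z)\to G_i(z)$ almost surely. In particular, with probability one, $\hat F_{n,i}\to G_i$ weakly for all $i$.
\end{enumerate}
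\end{thm}

If all points of $\XX$ are equivalent, the first part is Kolmogorov's strong law. The following examples show that $G$ may differ from the ICL of $Y$ given $\xi$.

\begin{exmp}[Interpolation]\label{ex:interp}
If $\prob(\xi\preceq\xi')=0$, then $\LL^*(Z)=\s(Z)$ and $G=\delta_Y$. This happens in $\R^3$ with the componentwise order for $\xi=(V_1,-V_1,V_2)$, where $V_1,V_2$ are independent and uniform. Note that every measurable antichain has probability zero in this example.
\end{exmp}

\begin{exmp}[Overfitting spreads]
Let $\XX=[0,1]\cup\{*\}$, where the points of $[0,1]$ are pairwise incomparable and lie below $*$. Let $\mu$ put mass $p\in(0,1)$ on $*$ and spread the rest uniformly. Let $Y$ be independent of $\xi$ and uniform on $\{0,1\}$. Up to null sets, the nonempty essential upper sets are the measurable sets that contain $\{*\}\times\R$. Hence $G(\{1\})=0$ on $\{\xi\ne *,\,Y=0\}$ and $G(\{1\})=1/(1+p)$ otherwise. The ICL gives $1/2$. So IDR is inconsistent even at the point $*$, which is observed infinitely often.
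\end{exmp}

\subsection{IDR as a reverse martingale}\label{sec:martingale}

We realize the sample as the coordinates $\omega=((x_1,y_1),(x_2,y_2),\dots)$ of the product space. For a permutation $\pi$ of $\{1,\dots,n\}$, let $\pi\omega$ have coordinates $(\pi\omega)_i=\omega_{\pi(i)}$ for $i\le n$, the others being unchanged. Let $\A_n$ be the family of all events $A$ such that, for every such $\pi$,
\[
\omega\in A\ \text{ and }\ x_1\preceq x_{\pi(1)}\quad\text{imply}\quad\pi\omega\in A .
\]
Each $\A_n$ is a $\s$-lattice, and $\A_1\supseteq\A_2\supseteq\cdots$.

\begin{prop}\label{prop:mart}
We have $\hat W_{n,1}=\E(W_1\mid\A_n)$ for all $n$. In particular, $\hat F_{n,1}=P_{Y_1\mid\A_n}$.
\end{prop}

The symmetrization behind this identity is the one by which \citet{Allen} turn in-sample calibration into conformal guarantees. What matters here is that the lattices are nested, and that their intersection can be computed.

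\begin{prop}[Zero-one law]\label{prop:01}
The $\s$-lattices $\bigcap_n\A_n$ and $\LL^*(Z_1)$ agree up to null sets.
\end{prop}

The last ingredient is a martingale theorem of the type given by \citet{Brunk65} and \citet{BJ}. We include a proof for completeness.

\begin{lem}\label{lem:reverse}
For every decreasing sequence of $\s$-lattices $\A_n$ and every integrable $W$, we have $\E(W\mid\A_n)\to\E(W\mid\bigcap_m\A_m)$ almost surely.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:slln}]
By symmetry, it suffices to consider $i=1$. Proposition \ref{prop:mart} and Lemma \ref{lem:reverse} give $\hat W_{n,1}\to\E(W_1\mid\bigcap_m\A_m)$ almost surely. By Proposition \ref{prop:01}, the limit is $\E(W_1\mid\LL^*(Z_1))$. For the second part, take $W_i=\one_{\{Y_i>z\}}$. Convergence at all rational $z$ implies weak convergence.
\end{proof}

\section{An ergodic theorem for IDR}\label{sec:ergodic}

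Forecasts and observations usually form a time series. Let $(Z_i)_{i\in\Z}$ be stationary and ergodic, realized on the sequence space with shift $T$, so that $Z_i\circ T=Z_{i+1}$. Covariates at nearby times may now be comparable although independent ones are not. We therefore consider the $\s$-lattice
\[
\I=\big\{A \mid \prob\big(A\cap T^{-k}A^c\cap\{\xi_0\preceq\xi_k\}\big)=0\text{ for all }k\in\Z\big\},
\]
which contains $\LL(\xi_0)$. A random variable $X$ is $\I$-measurable if and only if, for each $k$, we have $X\le X\circ T^k$ almost surely on $\{\xi_0\preceq\xi_k\}$. Let $H_0=P_{Y_0\mid\I}$ and $H_i=H_0\circ T^i$.

\begin{thm}[Ergodic theorem for IDR]\label{thm:ergodic}
For every $z\in\R$,
\[
\frac1n\sum_{i=1}^n\big(\hat F_{n,i}(z)-H_i(z)\big)^2\to0\quad\text{almost surely}.
\]
If $\E|Y_0|<\infty$, then, almost surely,
\[
\frac{R_n}{n}\to\E\,\crps(H_0,Y_0)\quad\text{and}\quad \frac1n\sum_{i=1}^n\int\big(\hat F_{n,i}(z)-H_i(z)\big)^2\diff z\to0 .
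\]
If the $Z_i$ are independent, then $H_i=G_i$ almost surely.
\end{thm}

The existence of the limit of $R_n/n$ comes from subadditivity, as in the work of \citet{Steele} on empirical discrepancies. The content of the theorem is the identification of the limit.

\begin{rem}
Theorem \ref{thm:ergodic} concerns averages over $i$. We do not know whether $\hat F_{n,1}$ converges almost surely for every stationary sequence. It does in the situation of Theorem \ref{thm:char}.
\end{rem}

\section{Consistency and essential antichains}\label{sec:consistency}

\subsection{Characterization of consistency}

\begin{defn}
A set $B\in\B$ is an \emph{essential antichain} for $\mu$ if $\mu(B)>0$ and
\[
\prob(\xi\in B,\ \xi'\in B,\ \xi\preceq\xi')=0 .
\]
\end{defn}

By Example \ref{ex:interp}, an essential antichain need not contain an antichain of positive measure. An atom of $\mu$ never belongs to an essential antichain.

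For predictions, we follow \citet{IDR} and allow any \emph{interpolation} of IDR. This is a family $(\hat F_{n,x})_{x\in\XX}$ of distributions such that $\hat F_{n,i}\st\hat F_{n,x}$ whenever $\xi_i\preceq x$, and $\hat F_{n,x}\st\hat F_{n,i}$ whenever $x\preceq\xi_i$. The \emph{width} $\mathrm{w}_n$ is the largest number of indices $i\le n$ with pairwise incomparable covariates.

\begin{thm}[Consistency of IDR]\label{thm:char}
For a probability measure $\mu$ on $\XX$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is no essential antichain for $\mu$.
\item[(b)] Some countable set meets every measurable order-convex set of positive measure.
\item[(c)] The width of an i.i.d.\ sample from $\mu$ satisfies $\E\,\mathrm{w}_n=o(n)$.
\item[(d)] For i.i.d.\ data with $\xi\sim\mu$, and with $Y$ independent of $\xi$ and uniform on $\{0,1\}$, we have $\hat F_{n,1}(0)\to1/2$ in probability.
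\item[(e)] For every stationary ergodic sequence with $\xi_0\sim\mu$, the lattices $\I$ and $\LL(\xi_0)$ agree up to null sets. Hence the limit in Theorem \ref{thm:ergodic} is the ICL $K_{\xi_i}$.
\item[(f)] For every stationary ergodic sequence with $\xi_0\sim\mu$ and every $\delta>0$, there is a nonrandom set $\XX_\delta\in\B$ with $\mu(\XX_\delta)>1-\delta$ such that, almost surely, all interpolations satisfy
\[
\sup_{x\in\XX_\delta}d(\hat F_{n,x},K_x)\to0 .
\]
\end{enumerate}
\end{thm}

Neither (e) nor (f) requires the conditional law of $Y$ given $\xi$ to be isotonic or continuous. Since $d\le1$, condition (f) and Birkhoff's theorem also give consistency of sequential forecasts, that is, $n^{-1}\sum_{t=2}^n d(\hat F_{t-1,\xi_t},K_{\xi_t})\to0$ almost surely.

Condition (c) is the necessary and sufficient form of the assumption $\mathrm{w}_n\le n^\gamma$ of \citet{IDR}, whose additional hypotheses yield convergence in the supremum norm. Essential antichains are independent sets of the comparability graphon, and the link between (a) and (c) is close to results of \citet{HR} on graph limits.

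For a correctly specified model, we can also decide consistency for each joint distribution separately.

\begin{thm}\label{thm:well}
Suppose that the classical conditional law of $Y$ given $\xi=x$ is stochastically increasing in $x$, so that it is a version of $K_x$. Then $G=K_\xi$ almost surely if and only if $K_x$ is a point mass for $\mu$-almost all $x$ in every essential antichain.
\end{thm}

\subsection{Examples and universal consistency}

\begin{exmp}[Euclidean space]\label{ex:euclid}
Let $\XX=\R^p$ with the componentwise order, and let $\mu$ be absolutely continuous with respect to a product $\lambda$ of probability measures. Then (a) holds. Indeed, let $\mu(B)>0$, and shrink $B$ so that $\mathrm{d}\mu/\mathrm{d}\lambda>0$ on $B$. The coordinatewise quantile transform is increasing and maps Lebesgue measure on $(0,1)^p$ to $\lambda$. The preimage of $B$ has a Lebesgue density point $u$, so it meets both $\down u$ and $\up u$ in positive measure. Hence comparable pairs in $B$ have positive probability.
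\end{exmp}

\begin{exmp}[Functional covariates]
Let $\XX=C[0,1]$ with the pointwise order. Let $\mu$ be Gaussian, with a strictly positive function $h$ in its Cameron--Martin space. Then (a) holds. If $\mu(B)>0$, the Cameron--Martin theorem gives $\mu(B\cap(B-th))>0$ for some $t>0$. By separability, this intersection contains a set $D$ of positive measure and diameter less than $t\min h$. Both $D$ and $D+th$ are subsets of $B$ of positive measure, and every element of the first lies below every element of the second. In contrast, two independent Brownian paths started at zero cross almost surely, and then $G=\delta_Y$.
\end{exmp}

\citet{HMS} proved that a Borel preorder on a Polish space either has a nonempty perfect antichain or is covered by countably many Borel chains. Their dichotomy identifies the spaces on which IDR never fails.

\begin{cor}\label{cor:universal}
Let $\preceq$ be a Borel preorder on a Polish space $\XX$. The conditions of Theorem \ref{thm:char} hold for every $\mu$ if and only if $\XX$ is a countable union of Borel chains, and this is the case if and only if every antichain is countable.
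\end{cor}

\section{Asymptotic normality of the in-sample score}\label{sec:clt}

We return to i.i.d.\ data, with no assumption on antichains. Write $c_{n,i}=\crps(\hat F_{n,i},Y_i)$ and $\ell_i=\crps(G_i,Y_i)$. Let $R_n^{(i)}$ be the total in-sample score when IDR is refitted without observation $i$. The next result shows that one observation raises the optimal score by asymptotically its own score under the limit.

\begin{prop}\label{prop:stability}
We always have $c_{n,i}\le R_n-R_n^{(i)}\le2c_{n,i}$. If $\E Y^2<\infty$, then both $c_{n,1}$ and $R_n-R_n^{(1)}$ converge to $\ell_1$ in $L_2$.
\end{prop}

\begin{thm}[Central limit theorem for IDR]\label{thm:clt}
If $\E Y^2<\infty$, then $\Var(R_n-\sum_{i\le n}\ell_i)=o(n)$. Consequently,
\[
\frac{R_n-\E R_n}{\sqrt n}\to\mathcal N(0,\Var\ell_1)\quad\text{in distribution}.
\]
The sample variance of $c_{n,1},\dots,c_{n,n}$ converges in probability to $\Var\ell_1$.
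\end{thm}

\begin{rem}
We have $\E R_n\le n\E\ell_1$, and the centering cannot be replaced by $n\E\ell_1$ in general. If $\XX$ is a countable antichain and the responses are independent fair coins, then $n\E\ell_1-\E R_n$ is one quarter of the expected number of distinct covariate values. This is $o(n)$, but it can be of larger order than $\sqrt n$.
\end{rem}

\section{The isotonicity-based decomposition of the CRPS}\label{sec:decomp}

\subsection{The limit of the empirical decomposition}

Let the covariate be a probabilistic forecast $F$, so that $\XX=\PR$ with the stochastic order. Assume that $\E|Y|$ and $\E\,\crps(F,Y)$ are finite. \citet{Decomp} decompose the mean score as $\MCB_n-\DSC_n+\UNC_n$. Here, the uncertainty $\UNC_n$ is the mean score of the empirical distribution of $Y_1,\dots,Y_n$, and miscalibration and discrimination are measured by
\[
\MCB_n=\frac1n\sum_{i=1}^n\crps(F_i,Y_i)-\frac{R_n}{n},\qquad \DSC_n=\UNC_n-\frac{R_n}{n}.
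\]
The population terms $\MCB$, $\DSC$ and $\UNC$ are defined in the same way with expectations, the ICL $K_F$ in place of IDR, and the law of $Y$ in place of the empirical distribution. The forecast is \emph{auto-calibrated} if it equals the conditional law of $Y$ given $F$, and then $\MCB=0$.

\begin{cor}\label{cor:decomp}
Let $(F_i,Y_i)_{i\in\Z}$ be stationary and ergodic.
\begin{enumerate}
\item Almost surely, $\UNC_n\to\UNC$, $\MCB_n\to\MCB+\Delta$ and $\DSC_n\to\DSC+\Delta$, where
\[
\Delta=\E\,\crps(K_{F_0},Y_0)-\E\,\crps(H_0,Y_0)\ge0 .
\]
If the law of $F_0$ has no essential antichain, then $\Delta=0$.
\item For i.i.d.\ data and an auto-calibrated forecast, $\Delta>0$ if and only if the law of $F$ has an essential antichain that consists of nondegenerate distributions.
\item For i.i.d.\ data with $\E Y^2<\infty$ and $\E\,\crps(F,Y)^2<\infty$, the sequence $\sqrt n(\MCB_n-\E\,\MCB_n)$ is asymptotically centered normal with variance $\tau^2=\Var(\crps(F,Y)-\crps(G,Y))$. Let $\hat\tau_n^2$ be the sample variance of the differences $\crps(F_i,Y_i)-c_{n,i}$. If $\tau>0$, then $\MCB_n+\Phi^{-1}(1-\alpha)\hat\tau_n/\sqrt n$ is an upper confidence bound for $\MCB$ of asymptotic level at least $1-\alpha$.
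\end{enumerate}
\end{cor}

\begin{exmp}[Ensembles and Gaussian forecasts]
For ensembles of fixed size, the stochastic order is the componentwise order of the sorted members. If the members have a joint density, the decomposition is consistent by Example \ref{ex:euclid}.

Gaussian forecasts $\mathcal N(m,s^2)$ are comparable only if their variances agree. For i.i.d.\ data in which the law of $s$ has no atoms, $\MCB_n$ therefore tends to the whole expected score, however good the forecast is. \citet[Section 3]{Decomp} are aware of this difficulty and modify the forecasts before comparing them. Suppose that the mass outside a fixed interval $[a,b]$ is moved to its endpoints. The order then becomes the componentwise order of $((m-a)/s,(m-b)/s)$. If $(m,s)$ has a density, the decomposition for the modified forecasts is consistent.
\end{exmp}

\subsection{A universally consistent modification}

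Essential antichains defeat IDR, but they do not prevent estimation of the population terms. Let $\XX$ be a standard Borel space. Suppose that there are Borel upper sets $U_1,U_2,\dots$ such that $x\preceq x'$ whenever every $U_k$ that contains $x$ also contains $x'$. For $\PR$, we may enumerate the sets $\{F\mid F(z)<c\}$ with rational $z$ and $c$. Define the \emph{rounded covariate}
\[
\rho_k(x)=(\one_{U_1}(x),\dots,\one_{U_k}(x))\in\{0,1\}^k .
\]

\begin{thm}\label{thm:round}
Let $k_n\to\infty$ with $2^{k_n}/n\to0$. Let $\tilde R_n$ be the total in-sample score of IDR with covariates $\rho_{k_n}(\xi_i)$ and the componentwise order. For every i.i.d.\ sample with $\E|Y|<\infty$,
\[
\tilde R_n/n\to\E\,\crps(K_\xi,Y)\quad\text{almost surely}.
\]
\end{thm}

Replacing $R_n$ by $\tilde R_n$ thus gives strongly consistent estimators of $\MCB$ and $\DSC$ for every distribution of the forecast. The price is a tuning parameter, and the estimate of $\MCB$ may be negative in finite samples.

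\appendix

\section{Proofs of Section \ref{sec:slln}}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
The isotonic regression depends on the covariates through finitely many measurable comparisons and is continuous in the responses. So $\hat W_{n,1}$ is a random variable. It is integrable because $|\hat W_{n,1}|\le\max_{j\le n}|W_j|$. Moreover, $\hat W_{n,1}(\pi\omega)=\hat W_{n,\pi(1)}(\omega)$, which is at least $\hat W_{n,1}(\omega)$ if $x_1\preceq x_{\pi(1)}$. Hence $\hat W_{n,1}$ is $\A_n$-measurable.

Let $\tau_j$ be the transposition of $1$ and $j$. For $A\in\A_n$, put $U(\omega)=\{j\le n\mid\tau_j\omega\in A\}$. This is an upper set of indices. Indeed, if $j\in U(\omega)$ and $x_j\preceq x_k$, then $\tau_k\omega$ arises from $\tau_j\omega$ by a permutation that changes the first covariate from $x_j$ to $x_k$, so $\tau_k\omega\in A$. Each $\tau_j$ preserves $\prob$, and \eqref{eq:fin} gives
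\[
\E[(W_1-\hat W_{n,1})\one_A]=\frac1n\,\E\sum_{j\in U}(W_j-\hat W_{n,j})\le0 .
\]
In the same way, for every bounded Borel function $h$,
\[
\E[(W_1-\hat W_{n,1})h(\hat W_{n,1})]=\frac1n\,\E\sum_{j=1}^n(W_j-\hat W_{n,j})h(\hat W_{n,j})=0 .
\]
These are the conditions in \eqref{eq:ce}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:01}]
Let $A\in\bigcap_n\A_n$. Since $x_1\preceq x_1$, the event $A$ is invariant under all finite permutations that fix $1$. For each value of the first coordinate, the section of $A$ is thus a symmetric event in the i.i.d.\ sequence $Z_2,Z_3,\dots$, and it has probability zero or one \citep{HS}. Let $C$ be the set of values for which this probability is one. By Fubini, $C$ is measurable and $A=\{Z_1\in C\}$ almost surely. The event $\{Z_1\in C,\,Z_2\notin C,\,\xi_1\preceq\xi_2\}$ therefore agrees almost surely with
\[
\{\omega\mid\omega\in A,\ \tau_2\omega\notin A,\ x_1\preceq x_2\},
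\]
which is empty. So $C$ is an essential upper set.

Conversely, let $C$ be an essential upper set, and let $A$ be the event that $Z_j\in C$ and $\xi_j\preceq\xi_1$ for some $j\ge1$. By transitivity, $A\in\A_n$ for all $n$. It contains $\{Z_1\in C\}$, and the difference is a countable union of null sets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reverse}]
Let $\A$ be any $\s$-lattice, $X=\E(W\mid\A)$, $A\in\A$ and $c\in\R$. By \eqref{eq:ce}, the integral of $W-X$ over $\{X>c\}$ is zero, and its integrals over $\{X>c\}\cap A$ and $\{X>c\}\cup A$ are nonpositive. Subtracting gives
\begin{equation}\label{eq:two}
\E\big[(W-c)\one_{\{X>c\}\setminus A}\big]\ge0,\qquad \E\big[(W-c)\one_{A\cap\{X\le c\}}\big]\le0 .
\end{equation}

Now let $X_n=\E(W\mid\A_n)$, $\A_\infty=\bigcap_n\A_n$ and $X=\E(W\mid\A_\infty)$. Fix $a<b$, and put $A=\{X>a\}$ and $B_{m,N}=\bigcup_{m\le n\le N}\{X_n>b\}$. The set $B_{m,N}\setminus A$ is the disjoint union of the sets
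\[
\{X_n>b\}\setminus(A\cup B_{n+1,N}),\qquad m\le n\le N .
\]
Since $A\cup B_{n+1,N}\in\A_n$, the first inequality in \eqref{eq:two} shows that $W-b$ has a nonnegative integral over each of them. Letting $N\to\infty$ and then $m\to\infty$, we obtain $\E[(W-b)\one_{B\setminus A}]\ge0$ for $B=\{X_n>b\text{ infinitely often}\}$.

As $B\in\A_\infty$, the second inequality in \eqref{eq:two} gives $\E[(W-a)\one_{B\setminus A}]\le0$. Hence $\prob(B\setminus A)=0$. Taking all rational $a<b$ yields $\limsup_n X_n\le X$ almost surely. Finally, by \eqref{eq:ce}, $-X_n$ is the conditional expectation of $-W$ given the lattice of complements of $\A_n$. The same argument therefore gives $\liminf_nX_n\ge X$.
\end{proof}

\section{Proof of Theorem \ref{thm:ergodic}}

We first record how to integrate over thresholds.

\begin{lem}\label{lem:integrate}
Let $(Y_i)$ be stationary and ergodic with $\E|Y_1|<\infty$. Let $a_n(z)$ be jointly measurable random functions with $0\le a_n(z)\le n^{-1}\sum_{i\le n}\one_{\{|Y_i|\ge|z|\}}$. If $a_n(z)\to a(z)$ almost surely for every $z$, with $a$ nonrandom, then $\int a_n\diff z\to\int a\diff z$ almost surely.
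\end{lem}

\begin{proof}
By Fubini and bounded convergence, the integrals over $[-M,M]$ converge almost surely. The remaining integral of $a_n$ is at most $2n^{-1}\sum_{i\le n}(|Y_i|-M)_+$, which tends to $2\E(|Y_1|-M)_+$. The remaining integral of $a$ is also bounded by this limit. Let $M\to\infty$.
\end{proof}

Comparison with the constant fit $\one_{\{0>z\}}$ shows that $R_n(z)/n$ satisfies the bound in the lemma, whatever the order.

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Fix $z$, and write $W_i=\one_{\{Y_i>z\}}$ and $X_i=\bar H_i(z)$. The restriction of an isotonic vector is isotonic, so
\[
R_{n+m}(z)\ge R_n(z)+R_m(z)\circ T^n .
\]
As $0\le R_n(z)\le n$, the subadditive ergodic theorem \citep{Kingman} shows that $R_n(z)/n$ converges almost surely to the constant $\gamma=\lim_n\E R_n(z)/n$. The vector $(X_1,\dots,X_n)$ is almost surely isotonic, and hence $\gamma\le\E(W_0-X_0)^2$.

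For the reverse inequality, let $I$ range over the intervals of $n$ consecutive integers. Let $V_I(j)$ be the component at $j\in I$ of the isotonic regression of $(W_i)_{i\in I}$, and put
\[
f_n=\frac1n\sum_{I\ni0}V_I(0),\qquad\text{so that}\qquad f_n\circ T^k=\frac1n\sum_{I\ni k}V_I(k).
\]
By Jensen's inequality and stationarity, $\E(W_0-f_n)^2\le\E R_n(z)/n$. On $\{\xi_0\preceq\xi_k\}$, we have $V_I(0)\le V_I(k)$ whenever $I$ contains both $0$ and $k$. At most $|k|$ of the intervals contain $0$ but not $k$. Thus
\[
f_n\le f_n\circ T^k+|k|/n\quad\text{on }\{\xi_0\preceq\xi_k\}.
\]
A subsequence of $(f_n)$ converges weakly in $L_2$ to some $f$. Composition with $T^k$ is weakly continuous, so the last display shows that $f$ is $\I$-measurable. By the projection property of $X_0$ and weak lower semicontinuity of the norm,
\[
\E(W_0-X_0)^2\le\E(W_0-f)^2\le\gamma .
\]

Therefore $R_n(z)/n\to\E(W_0-X_0)^2$ almost surely. By \eqref{eq:proj},
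\begin{equation}\label{eq:gap}
\frac1n\sum_{i=1}^n\big(\hat F_{n,i}(z)-H_i(z)\big)^2\le\frac1n\sum_{i=1}^n(W_i-X_i)^2-\frac{R_n(z)}n ,
\end{equation}
and the right side tends to zero by Birkhoff's theorem. If $\E|Y_0|<\infty$, Lemma \ref{lem:integrate} gives $R_n/n\to\E\,\crps(H_0,Y_0)<\infty$. Integrating \eqref{eq:gap} over $z$ then gives the remaining limit.

Finally, let the $Z_i$ be independent. Then $\bar G_0(z)$ is $\I$-measurable. By symmetry, Theorem \ref{thm:slln} and bounded convergence, $\gamma=\E(W_0-\bar G_0(z))^2$. Uniqueness of the projection gives $\bar G_0(z)=X_0$ almost surely for every $z$, and hence $G_0=H_0$ almost surely.
\end{proof}

\section{Proofs of Section \ref{sec:consistency}}

\begin{lem}\label{lem:sep}
Suppose that $\mu$ has no essential antichain. Then there is a countable set $\Sep\subseteq\XX$ with the following property: for every $D\in\B$ with $\mu(D)>0$, some $s\in\Sep$ satisfies $\mu(D\cap\down s)>0$ and $\mu(D\cap\up s)>0$.
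\end{lem}

\begin{proof}
The graph of $\preceq$ lies in $\B_0\otimes\B_0$ for some countably generated $\B_0\subseteq\B$. All sets $\down x$ and $\up x$ belong to $\B_0$, and $L_1(\B_0,\mu)$ is separable. Hence $\XX$ has a countable subset $\Sep$ that is dense for the pseudometric
\[
\mu(\down x\,\triangle\,\down x')+\mu(\up x\,\triangle\,\up x').
\]

Let $\mu(D)>0$ and $D_-=\{x\in D\mid\mu(D\cap\down x)=0\}$. By Fubini, $D_-$ is measurable and $\prob(\xi\in D_-,\,\xi'\in D_-,\,\xi\preceq\xi')=0$. So $\mu(D_-)=0$. The same holds with $\up x$ in place of $\down x$. Thus some $x\in D$ has $\mu(D\cap\down x)>0$ and $\mu(D\cap\up x)>0$. Both inequalities persist for $s\in\Sep$ close enough to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We show (a)$\Rightarrow$(b)$\Rightarrow$(e)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(a), and then (a)$\Rightarrow$(f)$\Rightarrow$(d).

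\emph{(a)$\Rightarrow$(b).} If $D$ is order-convex with $\mu(D)>0$, the point $s$ from Lemma \ref{lem:sep} lies between two points of $D$. Hence $s\in D$.

\emph{(b)$\Rightarrow$(e).} Let $\Sep$ be the countable set in (b), and let $A\in\I$. For $s\in\Sep$, the event
\[
E_s=\bigcup_{k\in\Z}\big(T^{-k}A\cap\{\xi_k\preceq s\}\big)
\]
is shift invariant, so it has probability zero or one. Let $U$ be the union of the sets $\up s$ with $\prob(E_s)=1$. Let $L$ be the union of the sets $\down s$ with $\prob(E_s)=0$.

On $\{\xi_0\in U\}$, there is almost surely a $k$ with $T^k\omega\in A$ and $\xi_k\preceq\xi_0$. By the definition of $\I$ and stationarity, $\{\xi_0\in U\}\subseteq A$ up to a null set. On $A\cap\{\xi_0\in L\}$, one of the null events $E_s$ occurs, with $k=0$, so this intersection is null. The complement of $U\cup L$ is measurable, order-convex and disjoint from $\Sep$, so it is $\mu$-null. Hence $A=\{\xi_0\in U\}$ almost surely. The inclusion $\LL(\xi_0)\subseteq\I$ always holds.

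\emph{(e)$\Rightarrow$(d).} By independence, the ICL of $Y$ given $\xi$ is the marginal law of $Y$. By (e) and the last part of Theorem \ref{thm:ergodic}, it equals $G$. Apply Theorem \ref{thm:slln}.

\emph{(d)$\Rightarrow$(c).} Choose a set $J$ of $\mathrm{w}_n$ pairwise incomparable indices, as a function of the covariates alone. Let $U$ consist of the indices that lie strictly above some $i\in J$, together with those that are equivalent to some $i\in J$ with $Y_i=1$. This is an upper set.

For $j\notin J$, membership in $U$ does not depend on $Y_j$. An index $i\in J$ belongs to $U$ exactly if $Y_i=1$. The isotonic regression of $(Y_j)_{j\le n}$ is $(1-\hat F_{n,j}(0))_{j\le n}$, so \eqref{eq:fin} gives
\[
\frac14\E\,\mathrm{w}_n=\E\sum_{j\in U}\Big(Y_j-\frac12\Big)\le\E\sum_{j\in U}\Big(\frac12-\hat F_{n,j}(0)\Big)\le n\,\E\Big|\hat F_{n,1}(0)-\frac12\Big|=o(n).
\]

\emph{(c)$\Rightarrow$(a).} The sample points in an essential antichain $B$ are almost surely pairwise incomparable, so $\E\,\mathrm{w}_n\ge n\mu(B)$.

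\emph{(a)$\Rightarrow$(f).} Fix a rational $z$, and write $g(x)=\bar K_x(z)$ and $\hat g_n(x)=1-\hat F_{n,x}(z)$. Since (a) implies (e), Theorem \ref{thm:ergodic} gives
\begin{equation}\label{eq:insample}
\frac1n\sum_{i=1}^n\big(\hat g_n(\xi_i)-g(\xi_i)\big)^2\to0\quad\text{almost surely}.
\end{equation}
Let $\Sep$ be as in Lemma \ref{lem:sep}. Call a pair $(s,c)\in\Sep\times\mathbb Q$ \emph{admissible} if $\mu(\up s\cap\{g<c\})>0$. In this case, $\up s\cap\{g<c'\}$ has positive measure for some $c'<c$. By Birkhoff's theorem, this set contains a positive limiting fraction of the covariates. By \eqref{eq:insample}, almost surely for all large $n$, one of these covariates has a fitted value below $c$. Every interpolation then satisfies $\hat g_n<c$ on all of $\down s$.

For rational $c$, let $D$ be the set of $x\in\{g<c\}$ that lie below no $s$ with $(s,c)$ admissible. Suppose that $\mu(D)>0$, and take $s$ from Lemma \ref{lem:sep}. Then $(s,c)$ is admissible and $\down s$ meets $D$, a contradiction. So $\mu(D)=0$.

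Enumerate the admissible pairs. Let $u_m(x)$ be the minimum of $1$ and of the values $c$ for which $(s,c)$ is among the first $m$ pairs and $x\preceq s$. We have shown two facts. The functions $u_m$ decrease to a limit that is at most $g$ $\mu$-almost everywhere. For each $m$, almost surely, $\hat g_n\le u_m$ on $\XX$ for all large $n$. Reversing the order gives corresponding lower bounds.

By Egorov's theorem, outside a nonrandom set of arbitrarily small measure, $\hat g_n\to g$ uniformly with probability one. Remove such sets for all rational $z$, with total measure less than $\delta/2$. Remove a further set of measure less than $\delta/2$ so that the remaining distributions $K_x$ form a tight family. On the resulting set $\XX_\delta$, uniform convergence at each rational $z$ and tightness imply uniform convergence in the L\'evy metric.

\emph{(f)$\Rightarrow$(d).} We have $\hat F_{n,\xi_1}=\hat F_{n,1}$, and $\prob(\xi_1\in\XX_\delta)>1-\delta$ with $\delta$ arbitrary. So $\hat F_{n,1}$ converges weakly to the law of $Y$ almost surely, and $\hat F_{n,1}(0)=\hat F_{n,1}(1/2)\to1/2$.
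\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well}]
Assume the condition on point masses. Let $C$ be an essential upper set and $f(x)=K_x(\{y\mid(x,y)\in C\})$. Then
\[
\E\big[f(\xi)(1-f(\xi'))\one_{\{\xi\preceq\xi'\}}\big]=0 .
\]
So $\{0<f<1\}$ is either null or an essential antichain. The latter is impossible, because $K_x$ is not a point mass on this set. Hence every event in $\LL^*(Z)$ agrees almost surely with an event in $\s(\xi)$. It follows that $\bar K_\xi(z)$ satisfies \eqref{eq:ce} with equality for $W=\one_{\{Y>z\}}$ and $\A=\LL^*(Z)$. It is also $\LL^*(Z)$-measurable, so $G=K_\xi$.

If the condition fails, there are an essential antichain $B$ and a rational $z$ such that $\E[\one_B(\xi)K_\xi(z)\bar K_\xi(z)]>0$. The set $U=\{x\mid\mu(B\cap\down x)>0\}$ is a measurable upper set, and $\mu(U\cap B)=0$. Put
\[
C=(U\times\R)\cup(B\times(z,\infty)).
\]
If $Z\in C$, $Z'\notin C$ and $\xi\preceq\xi'$, then $\xi'\notin U$. Hence $\xi\notin U$ and $\xi\in B\cap\down\xi'$. This has probability zero by the definition of $U$, so $C$ is an essential upper set. But
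\[
\E\big[(\one_{\{Y>z\}}-\bar K_\xi(z))\one_C(Z)\big]=\E\big[\one_B(\xi)K_\xi(z)\bar K_\xi(z)\big]>0 .
\]
Thus $\bar K_\xi(z)$ violates \eqref{eq:ce}, and it is not a version of $\bar G(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Suppose that $\XX$ is a countable union of Borel chains. Then antichains are countable. Moreover, every set of positive measure meets some chain in positive measure, so it is not an essential antichain. Otherwise, there is a nonempty perfect antichain \citep{HMS}. It is uncountable and carries a probability measure without atoms, for which it is an essential antichain.
\end{proof}

\section{Proofs of Section \ref{sec:clt}}

We begin with a deterministic lemma. Let $w\in[0,1]^n$ and $r=w-\hat w$. Let $D_i$ be the decrease of the optimal residual sum of squares when index $i$ is deleted. Given $\epsilon>0$ and $M\in\N$, call an index $j$ \emph{supported} if more than $M$ indices $k$ satisfy $\xi_k\preceq\xi_j$ and $\hat w_k\ge\hat w_j-\epsilon$.

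\begin{lem}\label{lem:flow}
We have $r_i^2\le D_i\le2r_i^2$ for all $i$. There are numbers $f_{ij}\ge0$ with $\sum_jf_{ij}=(r_i)_+$ and $\sum_if_{ij}=(r_j)_-$, such that $f_{ij}>0$ implies $\xi_i\preceq\xi_j$ and $\hat w_i=\hat w_j$. If $r_i>0$, then
\begin{equation}\label{eq:refined}
D_i\le r_i^2+2\epsilon+\frac1M+b_i,\qquad\text{where }b_i=\sum_{j\text{ unsupported}}f_{ij}.
\end{equation}
\end{lem}

\begin{proof}
Restricting $\hat w$ to the other indices shows that $D_i\ge r_i^2$.

To construct $f$, consider a level set $\Lambda=\{\hat w=c\}$. By \eqref{eq:fin}, the residuals sum to zero over $\Lambda$ and over $\{\hat w>c\}$. Let $P\subseteq\Lambda$ be a set of indices with positive residuals, and let $V$ consist of the indices in $\Lambda$ that lie weakly above some element of $P$. Then $V\cup\{\hat w>c\}$ is an upper set. So $\sum_Vr_k\le0$, and hence $\sum_Pr_k\le\sum_V(r_k)_-$. Thus total supply equals total demand in $\Lambda$, and no set of supplies exceeds the demand it can reach. The supply-demand theorem \citep{Gale} gives $f$ on each level set.

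Call $h=(h_{kj})$ a \emph{flow} if it is nonnegative and vanishes unless $\xi_k\preceq\xi_j$, and put $(\dv h)_k=\sum_j(h_{kj}-h_{jk})$. Then $\dv f=r$. For every flow $h$ and every isotonic $u$, we have $\langle\dv h,u\rangle\le0$. With $v=w-\dv h$, it follows that
\begin{equation}\label{eq:dual}
\|w-u\|^2\ge\|w\|^2-2\langle v,u\rangle+\|u\|^2\ge\|w\|^2-\|v\|^2 .
\end{equation}
Also, $\|w-\hat w\|^2=\|w\|^2-\|\hat w\|^2$ by \eqref{eq:fin}.

Let $r_i\ge0$. Suppose that a flow $h$ on the indices other than $i$ gives $v=\hat w-e$ on these indices, where $e\ge0$ and $\sum_ke_k=r_i$. Applying \eqref{eq:dual} without index $i$, we get
\begin{equation}\label{eq:e}
D_i\le w_i^2-\hat w_i^2-2\sum_ke_k\hat w_k+\sum_ke_k^2=r_i^2+2\sum_ke_k(\hat w_i-\hat w_k)+\sum_ke_k^2 .
\end{equation}
If $h$ is $f$ with row $i$ removed, then $e_k=f_{ik}$, and \eqref{eq:e} gives $D_i\le2r_i^2$. The case $r_i<0$ follows by replacing $w$ with $1-w$ and reversing the order.

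For \eqref{eq:refined}, we modify this flow. For each supported $j$ with $f_{ij}>0$, choose $M$ supporting indices $k\ne i$, and add $f_{ij}/M$ to each $h_{kj}$. This removes the amount $f_{ij}$ from $e_j$ and spreads it evenly over the chosen indices. Afterwards, $e_k>0$ implies $\hat w_k\ge\hat w_i-\epsilon$, and $\max_ke_k\le1/M+b_i$. Since $\sum_ke_k=r_i\le1$, inequality \eqref{eq:e} gives \eqref{eq:refined}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
Apply Lemma \ref{lem:flow} to $W_i=\one_{\{Y_i>z\}}$, and write $r_{n,i}(z)$ and $D_{n,i}(z)$ for the resulting quantities. Their relation to the scores is
\[
c_{n,i}=\int r_{n,i}(z)^2\diff z,\qquad R_n-R_n^{(i)}=\int D_{n,i}(z)\diff z .
\]
This gives the first claim.

Fix $z$, $\epsilon$ and $M$, and put $X_k=\bar G_k(z)$. Call $k\le n$ \emph{atypical} if $|\hat W_{n,k}-X_k|>\epsilon/4$. For $j\in\N$, let
\[
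N_j=\{k\in\N\setminus\{j\}\mid\xi_k\preceq\xi_j,\ X_k\ge X_j-\epsilon/2\}.
\]
If $f_{ij}>0$ and neither $i$ nor $j$ is atypical, then $i\in N_j$. Each index sends or receives a total flow of at most one. Hence
\[
\sum_ib_i\le\#\{k\le n\mid k\text{ atypical}\}+\#\{j\le n\mid j\text{ unsupported},\ N_j\ne\emptyset\}.
\]
By symmetry and Theorem \ref{thm:slln}, the first count has expectation $o(n)$.

For the second count, note that given $Z_1$, the events $\{k\in N_1\}$, $k\ge2$, are i.i.d. So $N_1$ is almost surely empty or infinite. If it is infinite, pick $M+1$ of its elements. By Theorem \ref{thm:slln}, almost surely for all large $n$, neither these elements nor the index $1$ are atypical. Each of them then satisfies $\hat W_{n,k}\ge\hat W_{n,1}-\epsilon$, so the index $1$ is supported. By symmetry, the second count also has expectation $o(n)$.

Sum \eqref{eq:refined} over the indices with positive residuals, and treat negative residuals in the same way with the order reversed. We obtain
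\[
\limsup_{n\to\infty}\E\big[D_{n,1}(z)-r_{n,1}(z)^2\big]\le4\epsilon+2/M .
\]
As $\epsilon$ and $M$ are arbitrary and $D_{n,1}(z)\ge r_{n,1}(z)^2$, the difference tends to zero in $L_1$. By Theorem \ref{thm:slln}, both $r_{n,1}(z)^2$ and $D_{n,1}(z)$ therefore tend to $(W_1-X_1)^2$ in $L_1$.

Let $Q$ be the cdf of $Y$. Comparison with the constant $\bar Q(z)$ bounds the expectations of all three variables by $2Q(z)\bar Q(z)$, which is integrable in $z$. By dominated convergence, $c_{n,1}$ and $R_n-R_n^{(1)}$ converge to $\ell_1$ in $L_1$.

It remains to show that $(c_{n,1}^2)_n$ is uniformly integrable, since $0\le R_n-R_n^{(1)}\le2c_{n,1}$. We have
\[
c_{n,1}\le\int|\hat F_{n,1}(z)-\one_{\{Y_1\le z\}}|\diff z\le|Y_1|+m_n,\qquad m_n=\int|y|\diff\hat F_{n,1}(y).
\]
Choose an increasing convex function $\phi\ge0$ with $\phi(t)/t\to\infty$ and $\E\phi(Y^2)<\infty$. By Proposition \ref{prop:mart}, $\E\hat F_{n,1}=Q$. Jensen's inequality then gives
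\[
\E\phi(m_n^2)\le\E\int\phi(y^2)\diff\hat F_{n,1}(y)=\E\phi(Y^2).
\]
So $(m_n^2)_n$ is uniformly integrable, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We use the Efron--Stein inequality in the following form \citep[Theorem 3.1]{BLM}. If $\Psi$ is a square integrable function of independent variables $Z_1,\dots,Z_n$, and $\Psi_i$ is a square integrable function of all of them but $Z_i$, then $\Var\Psi\le\sum_i\E(\Psi-\Psi_i)^2$. Take $\Psi=R_n-\sum_j\ell_j$ and $\Psi_i=R_n^{(i)}-\sum_{j\ne i}\ell_j$. By Proposition \ref{prop:stability},
\[
\Var\Psi\le n\,\E\big(R_n-R_n^{(1)}-\ell_1\big)^2=o(n).
\]
The $\ell_i$ are i.i.d.\ and square integrable, so the classical central limit theorem gives the limit law. The last claim holds because $\E\big[n^{-1}\sum_i(c_{n,i}-\ell_i)^2\big]=\E(c_{n,1}-\ell_1)^2\to0$.
\end{proof}

\section{Proofs of Section \ref{sec:decomp}}

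\begin{proof}[Proof of Corollary \ref{cor:decomp}]
Apply Theorem \ref{thm:ergodic} twice, once with the stochastic order and once with the preorder in which all points are equivalent. In the second case, $R_n/n=\UNC_n$, and $\I$ is trivial by ergodicity. Together with Birkhoff's theorem, this gives the three limits.

Since $\LL(F_0)\subseteq\I$, the projection property at each threshold shows that $\Delta\ge0$, with equality if and only if $H_0=K_{F_0}$ almost surely. Theorem \ref{thm:char} completes the first part. For an auto-calibrated forecast, the conditional law is $F$ itself and is increasing in $F$. The second part thus follows from Theorem \ref{thm:well}.

For the third part, Theorem \ref{thm:clt} shows that $\sqrt n(\MCB_n-\E\,\MCB_n)$ differs by $o_{\prob}(1)$ from the centered sum of the i.i.d.\ variables $\crps(F_i,Y_i)-\ell_i$, divided by $\sqrt n$. Proposition \ref{prop:stability} gives $\hat\tau_n\to\tau$ in probability. Finally, $\E R_n\le n\E\ell_1\le n\E\,\crps(K_F,Y)$, so $\E\,\MCB_n\ge\MCB$. This gives the confidence bound.
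\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Let $\rho=(\one_{U_k})_{k\in\N}:\XX\to\{0,1\}^\N$, so that $x\preceq x'$ if and only if $\rho(x)\le\rho(x')$. We first approximate an arbitrary Borel upper set $U$. The sets $\rho(U)$ and $\rho(U^c)$ are analytic, hence universally measurable, and their preimages are $U$ and $U^c$. Given $\delta>0$, there are therefore compact sets $C_1\subseteq\rho(U)$ and $C_0\subseteq\rho(U^c)$ with
\[
\mu(U\setminus\rho^{-1}C_1)<\delta,\qquad\mu(U^c\setminus\rho^{-1}C_0)<\delta .
\]
No $a\in C_1$ and $b\in C_0$ satisfy $a\le b$. By compactness, there is a $k$ for which this is already true of the first $k$ coordinates. The set
\[
V=\{x\mid\rho_k(x)\ge(a_1,\dots,a_k)\text{ for some }a\in C_1\}
\]
contains $\rho^{-1}C_1$ and is disjoint from $\rho^{-1}C_0$. So $\mu(U\triangle V)<2\delta$.

Fix $z$ and let $W=\one_{\{Y>z\}}$. Let $s_k(z)$ be the minimum of $\E(W-g(\rho_k(\xi)))^2$ over the increasing functions $g:\{0,1\}^k\to[0,1]$. Each $g(\rho_k(\xi))$ is $\LL(\xi)$-measurable. Conversely, $\bar K_\xi(z)$ is a uniform limit of averages of indicators of events in $\LL(\xi)$. The approximation above therefore gives
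\[
s_k(z)\downarrow\E\big(W-\bar K_\xi(z)\big)^2\quad\text{as }k\to\infty .
\]

Every isotonic vector with entries in $[0,1]$ extends to an increasing function from $\{0,1\}^{k_n}$ to $[0,1]$. So the mean squared residual $\tilde R_n(z)/n$ is the minimum of the empirical version of the same criterion. It follows that $|\tilde R_n(z)/n-s_{k_n}(z)|\le\eta_n$, where $\eta_n$ is the $\ell_1$-distance between the empirical and the true distribution of $(\rho_{k_n}(\xi),W)$.

This pair takes at most $2^{k_n+1}$ values, so $\E\eta_n\le(2^{k_n+1}/n)^{1/2}\to0$ by the Cauchy--Schwarz inequality. Changing one observation changes $\eta_n$ by at most $2/n$. The bounded differences inequality \citep[Theorem 6.2]{BLM} gives $\prob(\eta_n>\E\eta_n+t)\le\exp(-nt^2/2)$, and $\eta_n\to0$ almost surely by the Borel--Cantelli lemma. Thus $\tilde R_n(z)/n\to\E(W-\bar K_\xi(z))^2$ almost surely for every $z$, and Lemma \ref{lem:integrate} completes the proof.
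\end{proof}

\end{document}
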